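\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}

\begin{document}
\title[The Functorial Chevalley Theorem over Arbitrary Fields]{The Fields over which the Functorial\\ Chevalley Theorem Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

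\begin{abstract}
Call a property of tensors finitely determined if it can be tested on their linear images in one fixed dimension. Blatter proved that polynomial transformations preserve finite determination of complex constructible properties, and conjectured the same for real semialgebraic properties. We prove that they preserve finite determination of \emph{arbitrary} properties if and only if the ground field is a Brauer field. This covers algebraically closed fields of every characteristic, $p$-adic fields and totally imaginary number fields. We disprove the real conjecture, and show that it survives for sums of exterior powers and for no larger class of functors closed under direct sums. Over algebraically closed fields we give an explicit test dimension. It is doubly exponential in the degree, and this is unavoidable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tensor Equations with Side Conditions}

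Suppose that we want to write a quartic form $f$ on $K^n$ as
\[ f=g_1g_2+g_3g_4 \]
with quadratic forms $g_i$. We may also impose a side condition: for all $x\in K^n$, the vector $(g_1(x),\dots,g_4(x))$ should lie in a given subset of $K^4$. Over $\CC$ this subset might be constructible. Over $\RR$ or $\QQ_p$ it might be given by inequalities.

The side condition can be checked on lines. Solvability of the whole problem is a different matter, because solutions on different subspaces need not fit together. Is there nevertheless a number $m$, independent of $n$, such that the problem is solvable as soon as it is solvable on all subspaces of dimension at most $m$?

\subsection{Images of Finitely Determined Subsets}

In general, the unknowns form a point of a polynomial functor $Q$ and the data form a point of a polynomial functor $P$. The equation is given by a polynomial transformation $\alpha:Q\to P$. The side condition is a subset $Y\subseteq Q$ that is \emph{determined by} a space $U$: a point belongs to $Y$ exactly when all its linear images in $Q(U)$ do. The question is whether $\alpha(Y)$ is determined by some $K^m$.

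Blatter \cite[Section 5.1]{Bla} proved that the answer is yes in two cases:
\begin{itemize}
\item $K$ is algebraically closed of characteristic $0$ and $Y$ is constructible;
\item $K$ has characteristic $0$ and $Y$ is Zariski closed.
\end{itemize}
He conjectured that the answer is also yes for $K=\RR$ and semialgebraic $Y$. This would be a functorial Tarski--Seidenberg Theorem.

\subsection{The Results}

A field is a \emph{Brauer field} if, for each $e$, every diagonal form of degree $e$ in sufficiently many variables has a nontrivial zero. Examples are algebraically closed fields, $p$-adic fields, totally imaginary number fields, and finitely generated extensions of finite or algebraically closed fields \cite[Section 2]{BDS1}.

Our main result, Theorem \ref{thm:main}, says that \emph{the answer is yes for all $\alpha$ and all finitely determined $Y$ if and only if the infinite field $K$ is a Brauer field}. No constructibility or other tameness of $Y$ is assumed, and the characteristic is arbitrary. Moreover, $m$ does not depend on $Y$ or $\alpha$. In particular, the functorial Tarski--Seidenberg Theorem is true over $\QQ_p$.

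Over $\RR$ it is false, already for the map that forgets one scalar from a tuple consisting of a scalar and three quadratic forms. Theorem \ref{thm:real} locates the boundary. The conjecture holds whenever $Q$ is a direct sum of exterior powers. Any other functor yields a counterexample, after we take three copies of it and add a scalar and some vectors.

Finally, let $K$ be algebraically closed, let $P,Q$ have degree at most $d\le u=\dim U$, and let $N=\dim P(U)+\dim Q(U)$. Theorem \ref{thm:size} shows that
\[ m=(5u^dN)^{3^{d-1}} \]
works for every $Y$. It also shows that the exponent of $N$ must grow exponentially with $d$, even for $Y=Q$. We do not determine the base of this exponential, which lies between $2^{1/5}$ and $3$. For general Brauer fields we give no explicit value of $m$.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} collects the definitions and the results that we quote. Section \ref{sec:values} proves two propositions on forms. In Section \ref{sec:lift} we use them to lift tensors from a space of bounded dimension without creating new values. Section \ref{sec:chevalley} deduces the main theorem, Section \ref{sec:real} treats the real numbers, and Section \ref{sec:size} contains the bounds.

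\subsection{Related Work}

Closed subsets are finitely determined by Draisma's Noetherianity theorem \cite{Dra}, and \cite{BDV} makes this algorithmic for image closures. Chevalley's Theorem for constructible subsets of $\mathrm{GL}$-varieties is proved in \cite{BDES}, and in \cite{BDS2} in positive characteristic. These theorems concern Zariski closed or constructible sets. Over a finite field every subset is finitely determined \cite{BDR}, so we only consider infinite fields.

Our arithmetic input is the density theorem of Bik, Draisma and Snowden for Brauer fields \cite{BDS1}. It was motivated by the universality of high-strength tensors \cite{BDDE}, and Lampert \cite{Lam} has made it effective in large characteristic. Strength and regularisation go back to Schmidt \cite{Sch} and Ananyan--Hochster \cite{AH}. In our induction we decompose only the span of the forms of low strength, and we control only the image of a polynomial map. This is close in spirit to the weak regularity lemma of Moshkovitz and Woodruff \cite{MW}. Our lower bound borrows repeated squaring from Mayr--Meyer \cite{MM} and summation of one index at a time from the sum-check protocol \cite{LFKN}. It was also suggested by the ideals of McCullough \cite{McC}.

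\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an infinite field, and $U,V,W$ are finite-dimensional $K$-vector spaces.

\subsection{Polynomial Functors and Subsets}

A \emph{polynomial functor} of degree at most $d$ is a covariant functor $P$ from finite-dimensional vector spaces to themselves such that all maps $\Hom(V,W)\to\Hom(P(V),P(W))$ are polynomial of degree at most $d$. It splits as $P_0\oplus P_{\ge1}$, where $P_0$ is constant and $P_{\ge 1}(0)=0$. A \emph{polynomial transformation} $\alpha:Q\to P$ is a family of polynomial maps $\alpha_V:Q(V)\to P(V)$ with $P(\phi)\circ\alpha_V=\alpha_W\circ Q(\phi)$ for all $\phi\in\Hom(V,W)$. We regard elements of $S^eV$ as forms on $V^*$, and elements of $\Ext^eV$ as alternating forms on $V^*$.

\begin{de}
A \emph{subset} $Y\subseteq Q$ is a family of sets $Y(V)\subseteq Q(V)$ that is preserved by all maps $Q(\phi)$. It is \emph{determined by $U$} if, for all $V$,
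\[ Y(V)=\{q\in Q(V): Q(\phi)q\in Y(U)\text{ for all }\phi\in\Hom(V,U)\}. \]
It is \emph{finitely determined} if such a $U$ exists. It is \emph{constructible} (\emph{semialgebraic}) if it is finitely determined and every $Y(V)$ is constructible (semialgebraic).
\end{de}

These are the definitions of \cite{Bla}. If we replace $Y(U)$ on the right-hand side by an arbitrary set of points of $Q(U)$, the formula defines a subset determined by $U$. A subset determined by $U$ is also determined by every larger space.

\subsection{Tensors as Equivariant Maps}

Fix $d\ge1$ and a space $U$ of dimension $u\ge d$. Let $M_V=\Hom(V,U)$, and let $\OO_V$ be the ring of polynomial functions on $M_V$. For $f\in\OO_V$ and $g\in\End(U)$, put $f^g(x)=f(gx)$. A linear map $\psi:V\to W$ induces an equivariant ring homomorphism
\[ \psi_*:\OO_V\to\OO_W,\qquad (\psi_*f)(y)=f(y\psi). \]

A \emph{system} on $V$ of degree at most $e$ is an $\End(U)$-stable subspace $A=A_1\oplus\dots\oplus A_e$ of $\OO_V$, where $A_j$ consists of forms of degree $j$. A form $f$ of degree $j$ generates a system of dimension at most $u^{2j}$, because $f^g$ is a form of degree $j$ in the $u^2$ entries of $g$.

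For $p\in P(V)$ define
\[ \hat p:M_V\to P(U),\qquad \hat p(x)=P(x)p. \]
The following facts are standard for strict polynomial functors \cite[Sections 2--3]{FS}. We include a proof.

\begin{lem}\label{lem:equiv}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $P$ has degree at most $d$, then $p\mapsto\hat p$ is a bijection from $P(V)$ to the set of polynomial maps $F:M_V\to P(U)$ with $F(gx)=P(g)F(x)$ for all $g\in\End(U)$.
\item If $E'\subseteq E$ are systems on $W$ of degree at most $d$, then every equivariant linear map $\theta:E'\to\OO_V$ extends equivariantly to $E$.
\end{enumerate}
\end{lem}

\begin{proof}
A polynomial of degree at most $d$ on $\End(V)$ that vanishes on all matrices of rank at most $d$ is zero, since each monomial involves at most $d$ entries. Hence there are finitely many $c_i\in K$, $\phi_i:V\to U$ and $\chi_i:U\to V$ with
\[ h(\id_V)=\sum_i c_i\,h(\chi_i\phi_i) \]
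for all polynomials $h$ of degree at most $d$.

(i) We get $p=\sum_i c_iP(\chi_i)\hat p(\phi_i)$, which proves injectivity. Given $F$, put $p=\sum_ic_iP(\chi_i)F(\phi_i)$. Equivariance under scalars shows that $\deg F\le d$, so $\hat p(x)=\sum_ic_iF(x\chi_i\phi_i)=F(x)$.

(ii) Equivariance under scalars shows that $\theta$ preserves degrees. Extend the functional $f\mapsto\theta(f)(\phi_i)$ to $\lambda_i\in E^*$, and put $\tilde\theta(f)(x)=\sum_ic_i\lambda_i(f^{x\chi_i})$. This map is equivariant. For $f\in E'$ its value is $\sum_ic_i\theta(f)(x\chi_i\phi_i)=\theta(f)(x)$.
\end{proof}

\subsection{Strength}

The \emph{strength} $\str f$ of a form $f$ is the least number of products of two forms of positive degree whose sum is $f$. A nonzero linear form has infinite strength. Strength is subadditive and does not increase under linear substitutions. The \emph{collective strength} of a list of forms is the least strength of a nontrivial linear combination of members of equal degree.

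\begin{thm}[Bik--Draisma--Snowden]\label{thm:BDS}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $K$ be a Brauer field or a field of characteristic $0$. The strength of a form over $K$ is bounded in terms of $K$, its degree, and its strength over $\overline K$.
\item Let $K$ be a Brauer field. There are numbers $\sigma(e,j)$ such that any $j$ forms of degree at most $e$ and collective strength greater than $\sigma(e,j)$ are a regular sequence, and $K$-points are Zariski dense in their zero locus.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.3]{BDS2}; it applies because Brauer fields are semi-perfect \cite[Section 2]{BDS1}. Part (ii) is \cite[Theorems 1.4 and 3.6]{BDS1}. The surjectivity statement below follows by homogenisation, as in \cite{BDS1,Lam}.

\begin{cor}\label{cor:onto}
Forms $h_1,\dots,h_j$ on $K^n$ as in Theorem \ref{thm:BDS}(ii) define a surjective map $K^n\to K^j$.
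\end{cor}

\begin{proof}
Let $a\in K^j$. The forms $h_i-a_it^{\deg h_i}$ also have collective strength greater than $\sigma(e,j)$. Their zero locus has dimension at least $n+1-j$ and meets $\{t=0\}$ in dimension $n-j$. So it has a $K$-point with $t\neq0$, and we scale $t$ to $1$.
\end{proof}

For a form $f$ of degree at least $2$, let $c(f)$ be the codimension of its critical locus $\{df=0\}$ over $\overline K$. The next lemma is essentially due to Schmidt \cite{Sch}; see also \cite{KLP}.

\begin{lem}\label{lem:crit}
If $K$ is algebraically closed and $\deg f=e\ge2$, then
\[ c(f)\le2\str f\qquad\text{and}\qquad\str f\le(e-1)c(f)+1. \]
\end{lem}

\begin{proof}
The common zeros of the factors in a decomposition of $f$ are critical points. This gives the first inequality.

For the second, take a smooth point $a$ of a reduced component of the critical locus of codimension $c=c(f)$. Choose formal coordinates $(h,z)$ at $a$ in which this component is $h_1=\dots=h_c=0$. Write $f=f_0(z)+\sum_ih_ik_i$. Since $df$ vanishes on the component, $k_i(a)=0$ and $df_0=0$. Thus $f_0$ is constant, or a $p$-th power in characteristic $p$.

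Now take terms of degree $e$ in $x-a$. The left side gives $f$. Each $h_ik_i$ gives at most $e-1$ products, and $f_0$ gives at most one.
\end{proof}

\section{Values of Forms}\label{sec:values}

In this section and the next, \emph{either $K$ is a Brauer field and $L=K$, or $K=\RR$ and $L=\CC$}. Constants may depend on $K$, but never on the number of variables.

\subsection{Statement}

The first proposition says that the values of a space of forms are constrained only through its lower degrees and its elements of low strength.

\begin{prop}\label{prop:values}
For $e\ge2$ and $N\ge1$ there is $r$ with the following property. Let $E=E_1\oplus\dots\oplus E_e$ be a graded space of forms on a vector space $M$, with $\dim E\le N$. Let $E^0$ be the span of the elements of $E_e$ of strength at most $r$. Suppose that a $K$-linear map $\lambda:E\to L$ agrees on $E_{<e}\oplus E^0$ with evaluation at some $y\in M\otimes L$. Then $\lambda$ is evaluation at a point of $M\otimes L$.

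If $K$ is algebraically closed, we can take $r=4eN$.
\end{prop}

The second says that one small subspace detects high strength in a whole space of forms.

\begin{prop}\label{prop:restrict}
Let $e\ge2$ and $N,t\ge1$, and put $n=2t+N+2$. There is $t'$ with the following property. For every space $A$ of forms of degree $e$ on $M$ with $\dim A\le N$, there is a linear map $\iota:K^n\to M$ such that
\[ f\in A,\quad \str(f\circ\iota)\le t\quad\Longrightarrow\quad\str f\le t'. \]
If $K$ is algebraically closed, we can take $t'=(e-1)n$.
\end{prop}

\subsection{Proof}

The explicit value of $r$ comes from counting points.

\begin{lem}\label{lem:count}
Let $K$ be algebraically closed, and let $G_0,\dots,G_k$ be polynomials of degree at most $e$ on $K^n$, where $e\ge2$. Suppose that $G_1,\dots,G_k$ have a common zero. Suppose also that for every $\mu\in K^k$, the degree-$e$ part $F_\mu$ of $G_\mu=G_0+\sum_i\mu_iG_i$ satisfies $c(F_\mu)\ge2k+5$. Then $G_0,\dots,G_k$ have a common zero.
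\end{lem}

\begin{proof}
For fixed $n,e,k$ this is a first-order statement about algebraically closed fields, so we may assume $K=\overline{\FF}_p$. Put $c=2k+5$; note that $n\ge c$.

We use the Hooley--Katz estimate in the form of \cite[Theorem 6.1]{GL}. It says that a geometrically integral projective hypersurface over $\FF_q$, of dimension $\delta$ and with singular locus of dimension at most $s<\delta$, has $\#\mathbb P^\delta(\FF_q)+O(q^{(\delta+s+1)/2})$ points. The constant depends only on the dimension and the degree.

The hypersurface $F_\mu=0$ in $\mathbb P^{n-1}$ has singular locus of dimension at most $n-c-1$. Hence the projective closure of $G_\mu=0$ has singular locus of dimension at most $n-c$. Both hypersurfaces are therefore normal, and so integral. If the $G_i$ are defined over $\FF_q$, then uniformly in $\mu\in\FF_q^k$,
\[ \#\{x\in\FF_q^n:G_\mu(x)=0\}=q^{n-1}+O(q^{n-c/2}). \]

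Let $z$ be the number of common zeros of $G_1,\dots,G_k$ in $\FF_q^n$, and let $z_0$ be that of $G_0,\dots,G_k$. The sum of the left side over $\mu$ is $q^kz_0+q^{k-1}(q^n-z)$. Thus
\[ z_0=z/q+O(q^{n-k-5/2}). \]
By the Lang--Weil estimate, $z\ge q^{n-k}/2$ for all large $q$ such that a component of $\{G_1=\dots=G_k=0\}$ is defined over $\FF_q$. So $z_0>0$ for some $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:values}]
\leavevmode
\begin{itemize}
\item Assume first that $L=K$. Let $\delta$ be $\lambda$ minus evaluation at $y$; we may assume $\delta\ne0$. Choose $f\in E_e$ with $\delta(f)=1$, and a homogeneous basis $g_1,\dots,g_k$ of $\ker\delta$. Then $k<N$. Every element of $f+(E_e\cap\ker\delta)$ lies outside $E^0$, so it has strength greater than $r$. We need $z\in M$ with
\begin{equation}\label{eq:move}
f(y+z)=f(y)+1,\qquad g_i(y+z)=g_i(y)\quad(1\le i\le k).
\end{equation}

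\item Let $K$ be algebraically closed and $r=4eN$. By Lemma \ref{lem:crit}, every $f'\in f+(E_e\cap\ker\delta)$ has $c(f')>4N$, and hence $c(f')\ge2k+5$. The equations for the $g_i$ hold at $z=0$. So Lemma \ref{lem:count} solves \eqref{eq:move}.

\item Let $K$ be any Brauer field. Expand in $z$. Let $H$ list the homogeneous components of positive degree of the $g_i(y+z)$, and the components of degrees $1,\dots,e-1$ of $f(y+z)$. Then $|H|\le eN$. It suffices to solve $H(z)=0$ and $f(z)=1$.

As long as $H$ has collective strength at most $\sigma(e,|H|+1)$, choose a linear combination witnessing this. Replace one member that occurs in it by the factors of a shortest decomposition of the combination. This can only shrink the zero set. The vector counting the members of degrees $e,\dots,1$ decreases lexicographically, and it has finitely many possible successors. By K\"onig's Lemma, the process ends with $|H|\le j_0$, where $j_0$ depends only on $K,e,N$.

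The remaining members of degree $e$ are among the $g_i$. Take $r=\max_{j\le j_0}\sigma(e,j+1)$. Then $H$ together with $f$ has collective strength greater than $\sigma(e,|H|+1)$, and Corollary \ref{cor:onto} gives $z$.

\item For $K=\RR$, take $r=8eN$. If an element of $E_e\otimes\CC$ has strength at most $4eN$, then its real and imaginary parts lie in $E^0$. So the complex case applies to $E\otimes\CC$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:restrict}]
Work over $\overline K$, and let $\Omega$ be the constructible set of $f\in A\otimes\overline K$ with $c(f)\ge n-1$. Consider the triples $(f,z,\iota)$ such that $f\in\Omega$ and $z$ is a nonzero critical point of $f\circ\iota$.

For fixed $f$ and $z$, this is a condition of codimension at least $n-1$ on $\iota$. Indeed, either $\iota(z)$ is critical for $f$, or the images of $n-1$ further basis vectors lie in the hyperplane $\ker df_{\iota(z)}$.

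So for general $\iota$ the pairs $(f,z)$ form a set of dimension at most $N+n-(n-1)=N+1$. As $K$ is infinite, we can choose such an $\iota$ over $K$. Every $f\in\Omega$ then has $c(f\circ\iota)\ge n-N-1>2t$, and so $\str(f\circ\iota)>t$ by Lemma \ref{lem:crit}. Every $f\notin\Omega$ has strength at most $(e-1)n$ over $\overline K$, by the same lemma. Now apply Theorem \ref{thm:BDS}(i).
\end{proof}

\section{Lifting without New Values}\label{sec:lift}

\subsection{Statement}

We keep the assumptions on $K$ and $L$, and $u=\dim U\ge d$.

\begin{thm}\label{thm:lift}
For every $N\ge1$ there is $m$, depending only on $K,d,u,N$, with the following property. Let $P,Q$ have degree at most $d$, with $\dim P_{\ge1}(U)+\dim Q_{\ge1}(U)\le N$, and let $p\in P(V)$. Then there is a linear map $\psi:V\to W=K^m$ such that every $q\in Q(W)$ has a partner $q'\in Q(V)$ satisfying
\begin{equation}\label{eq:lift}
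\forall x\in M_V\ \ \exists y\in M_W\otimes L:\qquad \hat p(x)=\hat p(y\psi)\quad\text{and}\quad \widehat{q'}(x)=\hat q(y).
\end{equation}
\end{thm}

For $L=K$, this says that every image of $(p,q')$ in $P(U)\oplus Q(U)$ is already an image of $(P(\psi)p,q)$. The map $\psi$ is chosen before $q$.

\subsection{Proof}

We prove a version for systems, by induction on their degree.

\begin{prop}\label{prop:lift}
For $1\le e\le d$ and $N\ge1$ there is $m(e,N)$ with the following property. Let $A$ be a system on $V$ of degree at most $e$ and dimension at most $N$. Then $V$ has a subspace $V_0$ of codimension at most $m(e,N)$ for which the following holds.

Let $\psi:V\to W$ satisfy $\ker\psi\subseteq V_0$. Let $E\supseteq\psi_*A$ be a system on $W$ of degree at most $e$ and dimension at most $N$. Then there is an equivariant linear map $\theta:E\to\OO_V$ such that
\begin{enumerate}[label=(\alph*)]
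\item $\theta(\psi_*f)=f$ for all $f\in A$;
\item for each $x\in M_V$ there is $y\in M_W\otimes L$ with $\theta(f)(x)=f(y)$ for all $f\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
\leavevmode
\begin{itemize}
\item Choose $N$ points of $M_V$ such that no nonzero element of $A$ vanishes at all of them. Let $V_1$ be the intersection of their kernels. If $\ker\psi\subseteq V_1$, these points factor through $\psi$, so $\psi_*$ is injective on $A$.

\item For $e=1$, take $V_0=V_1$ and $m(1,N)=uN$. Extend the inverse of $\psi_*|_A$ to $E$ by Lemma \ref{lem:equiv}(ii). Property (b) holds because every functional on a space of linear forms is an evaluation.

\item Let $e\ge2$. Take $r$ from Proposition \ref{prop:values} and put $t=Nr$. Take $n,t'$ and $\iota:K^n\to M_V$ from Proposition \ref{prop:restrict}, applied to $A_e$. Let $V_2$ be the intersection of the kernels of all maps in $\iota(K^n)$. It has codimension at most $un$. If $\ker\psi\subseteq V_2$, then $f\circ\iota$ arises from $\psi_*f$ by a linear substitution. Hence
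\begin{equation}\label{eq:detect}
f\in A_e,\quad\str(\psi_*f)\le Nr\quad\Longrightarrow\quad\str f\le t'.
\end{equation}

\item Let $A^0$ be the span of the elements of $A_e$ of strength at most $t'$. Choose a basis of $A^0$ consisting of such elements, and a shortest decomposition of each. Let $A'$ be the system generated by $A_{<e}$ and all the factors. It has degree at most $e-1$ and dimension at most $N+2Nt'u^{2e-2}$. Put
\[ N'=N+2N(t'+r)u^{2e-2}. \]
The induction hypothesis for $A'$ and $N'$ gives a subspace $V_3$. We take $V_0=V_1\cap V_2\cap V_3$ and
\begin{equation}\label{eq:rec}
m(e,N)=m(e-1,N')+u(n+N).
\end{equation}

\item Now let $\psi$ and $E$ be given, and let $E^0$ be as in Proposition \ref{prop:values}. It is $\End(U)$-stable, because substitutions do not increase strength. Choose a basis of $E^0$ consisting of forms of strength at most $r$, and a shortest decomposition of each. Let $E'$ be the system generated by $\psi_*A'$, by $E_{<e}$, and by all the factors. Since $\psi_*A_{<e}\subseteq E_{<e}$, we have $\dim E'\le N'$. By induction there is $\theta':E'\to\OO_V$ satisfying (a) and (b) for $A'$ and $E'$.

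\item By (b), every polynomial relation between elements of $E'$ also holds between their images under $\theta'$. So $\theta'$ extends to an equivariant algebra homomorphism on the subalgebra $K[E']$ of $\OO_W$ generated by $E'$. This extension satisfies (b) on all of $K[E']$, and (a) on all of $K[A']$. Note that
\[ E_{<e}\oplus E^0\subseteq K[E'],\qquad A_{<e}\oplus A^0\subseteq K[A']. \]

\item We claim that $\theta'$ and the inverse of $\psi_*|_A$ agree on $(E_{<e}\oplus E^0)\cap\psi_*A$. In degrees below $e$ this is (a). Let $f\in A_e$ with $\psi_*f\in E^0$. Then $\str(\psi_*f)\le Nr$, so $f\in A^0$ by \eqref{eq:detect}. Thus $\theta'(\psi_*f)=f$, as claimed.

The two maps therefore define an equivariant linear map on the system $E_{<e}+E^0+\psi_*A$. Extend it to $\theta:E\to\OO_V$ by Lemma \ref{lem:equiv}(ii). Then (a) holds.

\item Let $x\in M_V$. The functional $f\mapsto\theta(f)(x)$ on $E$ agrees with an evaluation on $E_{<e}\oplus E^0$, because $\theta=\theta'$ there. By Proposition \ref{prop:values} it is an evaluation on all of $E$. This is (b). \qedhere
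\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The constant parts of $\hat p$ and $\hat q$ are constant maps, and we give $q'$ the same constant part as $q$. So we may assume $P_0=Q_0=0$.

Put $m=m(d,N)$. Apply Proposition \ref{prop:lift} to the system $A=\{\xi\circ\hat p:\xi\in P(U)^*\}$, and choose $\psi:V\to K^m$ with kernel $V_0$. Given $q$, take
\[ E=\psi_*A+\{\eta\circ\hat q:\eta\in Q(U)^*\} \]
and the resulting $\theta$. Define $F:M_V\to Q(U)$ by $\eta\circ F=\theta(\eta\circ\hat q)$ for all $\eta$. Since $\theta$ is equivariant, $F(gx)=Q(g)F(x)$. By Lemma \ref{lem:equiv}(i), $F=\widehat{q'}$ for some $q'\in Q(V)$. Properties (a) and (b) give \eqref{eq:lift}.
\end{proof}

\section{Chevalley's Theorem}\label{sec:chevalley}

\subsection{Statement}

\begin{thm}\label{thm:main}
For an infinite field $K$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
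\item $K$ is a Brauer field.
\item The image of every finitely determined subset of a polynomial functor over $K$, under every polynomial transformation, is finitely determined.
\item For all $1\le d\le u$ and $N\ge1$ there is $m$ with the following property. Let $P,Q$ have degree at most $d$, let $\dim U=u$, and let
\[ \dim P_{\ge1}(U)+\dim Q_{\ge1}(U)\le N. \]
Then $\alpha(Y)$ is determined by $K^m$ for every polynomial transformation $\alpha:Q\to P$ and every subset $Y\subseteq Q$ determined by $U$.
\end{enumerate}
\end{thm}

Combining this with the classical theorems of Chevalley and Macintyre \cite{Mac} in each dimension, we obtain the following.

\begin{cor}
Polynomial transformations map constructible subsets to constructible subsets over every algebraically closed field. They map semialgebraic subsets to semialgebraic subsets over $\QQ_p$.
\end{cor}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
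\leavevmode
\begin{itemize}
\item (i)$\Rightarrow$(iii). Take $m$ from Theorem \ref{thm:lift}. Let $p\in P(V)$ have all its images in $P(K^m)$ inside $\alpha(Y)$. With $\psi$ as in that theorem, there is $q\in Y(K^m)$ with $\alpha(q)=P(\psi)p$. Let $q'$ be its partner. For each $x\in M_V$, choose $y$ as in \eqref{eq:lift}. Then
\[ Q(x)q'=Q(y)q\in Y(U) \]
and
\[ P(x)\alpha(q')=\alpha(Q(y)q)=P(y\psi)p=P(x)p. \]
The first formula gives $q'\in Y(V)$. The second gives $\alpha(q')=p$, by Lemma \ref{lem:equiv}(i). So $p$ lies in $\alpha(Y)$.

\item (iii)$\Rightarrow$(ii). Enlarge $U$ until its dimension is at least the degrees of $P$ and $Q$.

\item (ii)$\Rightarrow$(i). Suppose that $K$ is not a Brauer field. Then, for some $e$, there are diagonal forms of degree $e$ without nontrivial zeros in any number of variables. Define $Y\subseteq S^{2e}\oplus S^2\oplus S^1$ by
\[ Y(V)=\{(f,g,\ell): g(x)=\ell(x)^2\text{ for all }x\in V^*\text{ with }f(x)=0\}. \]
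It is determined by $K^1$. Let $X$ be its image under the map that forgets $\ell$.

Let $V^*=K^n$ with $n\ge3$. The quadrics $x_ix_j-x_1x_2$, for $i<j$, cut out the $n+1$ lines spanned by $e_1,\dots,e_n$ and $\mathbf 1=e_1+\dots+e_n$. Substitute these quadrics into a diagonal form of degree $e$ without nontrivial zeros. We get a form $f$ of degree $2e$ whose $K$-zeros are exactly these lines. Put $g=x_1x_2$. A suitable $\ell$ would satisfy $\ell(e_i)=0$ for all $i$ and $\ell(\mathbf1)^2=1$. Hence $(f,g)\notin X(V)$.

A proper subspace of $V^*$ contains at most $n$ of the lines, and any $n$ of them are independent. So on every proper subspace a suitable $\ell$ exists. Thus all images of $(f,g)$ in dimension $n-1$ lie in $X$. Since $n$ is arbitrary, $X$ is not finitely determined. \qedhere
\end{itemize}
\end{proof}

\section{Tarski--Seidenberg's Theorem}\label{sec:real}

In this section $K=\RR$. The subset $Y$ in the last proof is then semialgebraic, so it already disproves Blatter's conjecture. We now determine which functors are responsible.

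\subsection{Statement}

\begin{thm}\label{thm:real}
Let $Q$ be a polynomial functor over $\RR$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $Q$ is a direct sum of exterior powers $\Ext^e$, $e\ge0$. Then the image of a finitely determined subset of $Q$ under any polynomial transformation is finitely determined. In particular, images of semialgebraic subsets are semialgebraic.
\item Otherwise, for some $s$, there is a semialgebraic subset of $\RR\oplus(S^1)^{\oplus s}\oplus Q^{\oplus3}$ whose projection to $(S^1)^{\oplus s}\oplus Q^{\oplus3}$ is not finitely determined.
\end{enumerate}
\end{thm}

\subsection{An Example}

\begin{ex}\label{ex:psd}
Let $Y\subseteq\RR\oplus(S^2)^{\oplus3}$ consist of the tuples $(t,g_0,g_1,g_2)$ such that $0\le t\le1$ and
\[ g(t)=g_0+tg_1+t^2g_2 \]
is positive semidefinite. This is a semialgebraic subset determined by $\RR^1$. Its image under forgetting $t$ is not determined by any $\RR^m$.

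To see this, let $m\ge1$ and $n=2m$, and define the $g_j$ on $V^*=\RR^{n+1}$ by
\[ g(t)(v)=\sum_{i=0}^n\Bigl((nt-i)^2-\tfrac12\Bigr)v_i^2 . \]
For each $t\in[0,1]$ some coefficient is negative. So $(g_0,g_1,g_2)$ is not in the image.

Let $W\subseteq V^*$ be a subspace on which none of the forms $g(j/n)$, $0\le j\le n$, is positive semidefinite. For each $j$ there is a unit vector $v\in W$ with
\[ 1-v_j^2\le\sum_i(i-j)^2v_i^2<\tfrac12 . \]
So all diagonal entries of the orthogonal projection onto $W$ exceed $\frac12$. Taking the trace gives $\dim W>m$. Hence, for every $\phi:V\to\RR^m$, there is $t\in[0,1]$ such that $S^2(\phi)g(t)$ is positive semidefinite.
\end{ex}

\subsection{Proof}

For part (i) we need a real version of universality for alternating forms.

\begin{lem}\label{lem:alt}
Let $Q=\Ext^{e_1}\oplus\dots\oplus\Ext^{e_k}$ with all $e_i\ge1$, and fix $U=\RR^u$. There is $s$ such that every $q=(\omega_1,\dots,\omega_k)\in Q(V)$ has one of the following properties.
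\begin{enumerate}[label=(\alph*)]
\item The map $\hat q:M_V\to Q(U)$ is surjective.
\item A nontrivial linear combination of $\omega_i$ of one degree $e$ is a sum of at most $s$ wedge products of two forms of positive degree. For $e=1$ this means that it is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=\dim Q(U)$. The coordinates of $\hat q(v_1,\dots,v_u)$ are the values $\omega_i(v_I)$ with $I\subseteq\{1,\dots,u\}$ and $|I|=e_i$. For $0\le j<u$, let $D_j\subseteq(V^*)^j$ be the set on which the linear forms
\[ \omega_i(v_I,\cdot\,),\qquad I\subseteq\{1,\dots,j\},\quad|I|=e_i-1, \]
are linearly dependent. Dimensions below are those of semialgebraic sets, and the empty set has infinite codimension.
\begin{itemize}
\item Suppose that every $D_j$ has codimension greater than $N$. Fix a point of $Q(U)$. Let $Z_j\subseteq(V^*)^j$ be the solution set of those equations for a preimage that involve only $v_1,\dots,v_j$. Over $Z_j\setminus D_j$, the equations for $v_{j+1}$ are independent linear equations. By induction, the codimension of $Z_j$ is at most the number of its equations, which is at most $N$. So $Z_u\neq\emptyset$, and (a) holds.

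\item Suppose that some $D_j$ has codimension at most $N$. The coefficient vectors of linear dependences range over a space of dimension at most $N$. So there is one nonzero vector $\mu$ such that
\[ G(v,w)=\sum_{i,I}\mu_{i,I}\,\omega_i(v_I,w) \]
vanishes identically in $w$, for all $v$ in an analytic submanifold of codimension $c\le2N$. Near a point $v^0$ of this submanifold, take coordinate functions $h_1,\dots,h_c$ that define it. Then $G=\sum_ah_a(v)k_a(v,w)$, with $k_a$ analytic and linear in $w$. All these factors vanish at $(v^0,0)$.

Let $e$ be the largest $e_i$ for which some $\mu_{i,I}$ is nonzero. The Taylor expansion at $(v^0,0)$ shows that the degree-$e$ part of $G$ has strength at most $(e-1)c$. Choose $I$ with $|I|=e-1$ and some $\mu_{i,I}\ne0$, and set $v_a=0$ for $a\notin I$. Then $\sum_i\mu_{i,I}\omega_i(v_I,w)$ is a sum of at most $2eN$ products.

Take multilinear parts. This gives at most $2^{e+1}eN$ products of two multilinear forms in complementary nonempty sets of arguments. Antisymmetrising gives (b). \qedhere
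\end{itemize}
\end{proof}

\begin{lem}\label{lem:param}
Let $Q$ be a direct sum of exterior powers, and fix $U$. There is a polynomial functor $R$ of degree at most $\deg Q$ with the following property. For every $q\in Q(V)$ there is a polynomial transformation $\beta:R\to Q$ such that
\[ q\in\beta(R(V))\qquad\text{and}\qquad\beta(R(U))=\hat q(M_V). \]
\end{lem}

\begin{proof}
We can let the constant part of $\beta$ be that of $q$, so assume $Q_0=0$. Use lexicographic induction on the multiplicities of the exterior powers, starting from the highest degree.

In case (a) of Lemma \ref{lem:alt}, the identity of $Q$ has the two required properties. In case (b), let $Q'$ arise from $Q$ by replacing one copy of $\Ext^e$ by $2s$ copies of each of $\Ext^1,\dots,\Ext^{e-1}$. Solving the relation in (b) for one $\omega_i$ gives $q=\gamma(q')$, for a polynomial transformation $\gamma:Q'\to Q$ and some $q'\in Q'(V)$. Since $\hat q=\gamma_U\circ\widehat{q'}$, we can compose $\gamma$ with the transformation that induction provides for $q'$.

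Only finitely many $Q'$ occur. Let $R$ be the direct sum of $Q$ and of the functors that induction provides for these $Q'$. In each case, let $\beta$ factor through the projection onto the relevant summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
\leavevmode
\begin{itemize}
\item (i) Let $\alpha:Q\to P$, and let $Y\subseteq Q$ be determined by $U$. We may assume that $\dim U$ is positive and at least the degrees of $P$ and $Q$. Take $R$ from Lemma \ref{lem:param}. Take $m$ from Theorem \ref{thm:lift} for $P$ and $R$, with $L=\CC$.

Let $p\in P(V)$ have all its images in $P(\RR^m)$ inside $\alpha(Y)$. Choose $\psi$ as in Theorem \ref{thm:lift}, and $q\in Y(\RR^m)$ with $\alpha(q)=P(\psi)p$. By Lemma \ref{lem:param} we can write $q=\beta(\rho)$ with $\beta(R(U))\subseteq Y(U)$. As $Y$ is determined by $U$, the whole image of $\beta$ lies in $Y$.

The polynomial identity $\hat p(y\psi)=\alpha\beta(\hat\rho(y))$ holds for real $y$, and hence for complex $y$. Let $\rho'\in R(V)$ be the partner of $\rho$. By \eqref{eq:lift}, $\hat p(x)=\alpha\beta(\widehat{\rho'}(x))$ for all $x\in M_V$. So $p=\alpha(\beta(\rho'))$ lies in $\alpha(Y)$.

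\item (ii) The functor $Q$ has a Schur summand $S^\lambda$ with $\lambda_1\ge2$. Put $s=|\lambda|$ and $E=\RR^s$. In the decomposition
\[ S^\lambda(E\oplus V)=\bigoplus_\mu S^{\lambda/\mu}(E)\otimes S^\mu(V), \]
the term $\mu=(2)$ is nonzero. So there are linear maps $\iota_V:S^2V\to Q(E\oplus V)$ and $\pi_V:Q(E\oplus V)\to S^2V$, natural in $V$, with $\pi_V\iota_V=\id$.

For $a:V\to E$ and $b\in V^*$, define $\Phi_{a,b}:E\oplus V\to E\oplus\RR$ by $(w,v)\mapsto(w+av,bv)$. For $g\in S^2V$ we claim that
\begin{equation}\label{eq:read}
\pi_\RR\,Q(\Phi_{a,b})\,\iota_V(g)=g(b).
\end{equation}
By naturality of $\iota$, the left side is homogeneous of degree $2$ in $(a,b)$. By naturality of $\pi$, it is homogeneous of degree $2$ in $b$. So it does not depend on $a$, and for $a=0$ the claim is naturality again.

\item Identify $V^{\oplus s}$ with $\Hom(E,V)$. Let $Y'(V)$ consist of all $(t,x,q_0,q_1,q_2)$ such that $0\le t\le1$ and
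\[ \pi_\RR\,Q(\phi)(q_0+tq_1+t^2q_2)\ge0 \]
for every $\phi:V\to E\oplus\RR$ for which $\phi x$ is the inclusion of $E$. This is a semialgebraic subset determined by $E\oplus\RR$.

Define a polynomial transformation by $\gamma(x,g)=Q((x,\id_V))\,\iota_V(g)$, where $(x,\id_V):E\oplus V\to V$. If $\phi=(a,b)$ is as above, then $\phi\circ(x,\id_V)=\Phi_{a,b}$. So \eqref{eq:read} gives $\pi_\RR Q(\phi)\gamma(x,g)=g(b)$.

\item Given $m$, take $V$ and $g_0,g_1,g_2$ from Example \ref{ex:psd}. Regard the $g_j$ as elements of $S^2(E\oplus V)$, let $x:E\to E\oplus V$ be the inclusion, and put
\[ p=(x,\gamma(x,g_0),\gamma(x,g_1),\gamma(x,g_2)). \]
If $(t,p)$ were in $Y'$, the maps $\phi=\id_E\oplus b$ would show that $g(t)$ is positive semidefinite. So $p$ is not in the projection of $Y'$.

On the other hand, for every $\chi:E\oplus V\to\RR^m$ there is $t\in[0,1]$ such that $S^2(\chi)g(t)$ is positive semidefinite. For this $t$, the image of $(t,p)$ under $\chi$ lies in $Y'(\RR^m)$. So the projection is not determined by $\RR^m$. \qedhere
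\end{itemize}
\end{proof}

\section{The Size of the Test Space}\label{sec:size}

\subsection{Statement}

\begin{thm}\label{thm:size}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $K$ is algebraically closed, then Theorem \ref{thm:main}(iii) holds with
\[ m=(5u^dN)^{3^{d-1}}. \]
\item Let $K$ be any infinite field, let $d\ge9$, and put $h=\lfloor(d-4)/5\rfloor$. There is a constant $\kappa_d$ such that, for every $k\ge1$, there is a polynomial transformation $\alpha:Q\to P$ with the following properties. The functors have degree at most $d$ and satisfy $\dim P(K^d)+\dim Q(K^d)\le\kappa_dk^2$, and the image of $\alpha$ is not determined by $K^m$ for $m=k^{2^h}$.
\end{enumerate}
\end{thm}

So for algebraically closed $K$, fixed $u=d\ge9$ and $N\to\infty$, the least admissible $m$ lies between constant multiples of $N^{2^{h-1}}$ and $N^{3^{d-1}}$.

\subsection{Proof of the Upper Bound}

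\begin{proof}[Proof of Theorem \ref{thm:size}(i)]
Put $B=5u^dN$. We show by induction that $m(e,N)\le B^{3^{e-1}}$ in Proposition \ref{prop:lift}. This is clear for $e=1$.

For $2\le e\le d\le u$, the constants in that proof are
\[ r=4eN,\qquad n=8eN^2+N+2\le10eN^2,\qquad t'=(e-1)n. \]
Hence $t'+r\le en$ and $N'\le21u^{2d}N^3$. It follows that $5u^dN'\le0.84\,B^3$. Also $u(n+N)\le B^2\le0.16\,B^3$, since $B\ge20$. Now \eqref{eq:rec} gives
\[ m(e,N)\le(0.84\,B^3)^{3^{e-2}}+0.16\,B^3\le B^{3^{e-1}}. \qedhere \]
\end{proof}

\subsection{Proof of the Lower Bound}

We use few tensor equations to certify a sum over a very large index set. Put $I_0=\{1,\dots,k\}$ and $I_{j+1}=I_j\times I_j$, so that $|I_h|=k^{2^h}$. A \emph{frame} in $V$ is any family of vectors $y_a$ indexed by the disjoint union of $I_0,\dots,I_h$. Its \emph{code} $Z$ consists of the $k$ vectors $y_a$ with $a\in I_0$, together with the $h$ tensors
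\[ Z_{j+1}=\sum_{a,b\in I_j}y_a\otimes y_b\otimes y_{(a,b)}\qquad(0\le j<h). \]

Given a frame, we call $C$ a \emph{$j$-trace} of $T\in V^{\otimes n}$ along two slots if, after moving these slots to the front, there are tensors $T_{ab}$ with
\begin{equation}\label{eq:trace}
T=\sum_{a,b\in I_j}y_a\otimes y_b\otimes T_{ab},\qquad C=\sum_{a\in I_j}T_{aa}.
\end{equation}
If the frame is linearly independent, choose dual functionals $y_a^*\in V^*$. Then a $j$-trace is the contraction of the two slots with $\sum_{a\in I_j}y_a^*\otimes y_a^*$.

\begin{lem}\label{lem:trace}
For $0\le j\le h$ and $n\ge3$ there is a list of polynomial tensor equations, natural in $V$, in $Z$, $T$, $C$ and auxiliary tensors. Here $T$ has order $n$ and $C$ has order $n-2$. The auxiliary tensors and the equations have order at most $n+5j$, and their total number is $6^j(k^2+3)-1$. If $Z$ is the code of a frame, then the following hold.
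\begin{enumerate}[label=(\alph*)]
\item If $C$ is a $j$-trace of $T$ along the first two slots, the equations can be solved for the auxiliary tensors.
\item If the frame is linearly independent, the converse holds.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$, use the two equations \eqref{eq:trace}, with the $k^2$ auxiliary tensors $T_{ab}$.

To pass from $j$ to $j+1$, introduce $T'$ of order $n+2$ and $T''$ of order $n+1$. Require the following, where a double trace means two successive $j$-traces:
\begin{enumerate}[label=(\arabic*)]
\item $C$ is a double trace of $T'$, pairing slots $1,2$ with slots $3,4$;
\item $T''$ is a double trace of $Z_{j+1}\otimes T'$, pairing slots $1,2$ of $Z_{j+1}$ with slots $3,4$ of $T'$;
\item $T$ is a double trace of $Z_{j+1}\otimes T''$, pairing slots $1,2$ of $Z_{j+1}$ with slots $2,3$ of $T''$.
\end{enumerate}
Introduce the three intermediate tensors as well, and express the six $j$-traces by the induction hypothesis. Their inputs have order between $n$ and $n+5$. The count is multiplied by $6$ and increased by $5$, as required.

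For (a), suppose that
\begin{equation}\label{eq:big}
T=\sum_{a,b,a',b'\in I_j}y_{(a,b)}\otimes y_{(a',b')}\otimes T_{aba'b'},\qquad C=\sum_{a,b\in I_j}T_{abab}.
\end{equation}
Then (1)--(3) hold with
\[ T'=\sum y_a\otimes y_b\otimes y_{a'}\otimes y_{b'}\otimes T_{aba'b'},\qquad T''=\sum y_{(a',b')}\otimes y_a\otimes y_b\otimes T_{aba'b'}. \]

For (b), let $T_{aba'b'}$ be the contraction of the first four slots of $T'$ with $y_a^*\otimes y_b^*\otimes y_{a'}^*\otimes y_{b'}^*$. By induction, all six traces are the contractions described before the lemma. So (1) gives the second equation of \eqref{eq:big}, and (2) and (3) give the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(ii)]
Let $D,F,G$ be tensors of order $2$. Use Lemma \ref{lem:trace} to express that $D$ is an $h$-trace of $F\otimes G$ along slots $1$ and $3$. All orders are at most $4+5h\le d$.

Let $Q$ be the direct sum of tensor powers whose points consist of $Z,D,F,G$ and the auxiliary tensors. Let $\alpha$ send such a point to $Z$, $D$, and the differences of the two sides of all equations. This defines $P$. The two functors together have at most $\kappa_dk^2/d^d$ summands, for a suitable $\kappa_d$, which gives the dimension bound.

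Put $m=k^{2^h}$. In a large space $V$, take the code $Z$ of a linearly independent frame and a matrix $D$ of rank $m+1$. Put $p=(Z,D,0)$. If $p$ were in the image, Lemma \ref{lem:trace}(b) would give
\[ D=\sum_{a\in I_h}(y_a^*\otimes\id)(F)\otimes(y_a^*\otimes\id)(G), \]
which has rank at most $m$. So $p$ is not in the image.

Now let $\phi:V\to K^m$ be any linear map. It sends $Z$ to the code of the frame $(\phi y_a)_a$. It sends $D$ to an $m\times m$ matrix, which we can write as $\sum_{a\in I_h}f_a\otimes g_a$. This matrix is an $h$-trace of $F\otimes G$ for
\[ F=\sum_{a\in I_h}\phi y_a\otimes f_a,\qquad G=\sum_{a\in I_h}\phi y_a\otimes g_a. \]
By Lemma \ref{lem:trace}(a), $P(\phi)p$ lies in the image of $\alpha$. So this image is not determined by $K^m$.
\end{proof}

\end{document}
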